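\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eu}{\mathsf{e}}
\newcommand{\sQ}{\mathsf{Q}}
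\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\bstar}{\mathbin{\bar\star}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\DeclareMathOperator{\QDM}{QDM}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Quantum cohomology of projectivizations]{Quantum cohomology of projectivizations of coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cG$ be a coherent sheaf of rank $r\ge 2$ on a smooth projective variety $B$. We show that, whenever $\PP(\cG)$ is smooth and connected, its quantum $D$-module is the direct sum of $r$ copies of the quantum $D$-module of $B$ and one copy of that of $\PP(\sExt^1(\cG,\cO_B))$. This removes local freeness from the decomposition theorem of Iritani and Koto. More generally, we decompose the quantum $D$-modules of Grassmannians of coherent sheaves, obtaining a quantum version of the Quot formula of Jiang and Toda.
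\end{abstract}

\maketitle

\section{Introduction}

Let $\cG$ be a coherent sheaf of rank $r\ge 1$ on a smooth connected complex projective variety $B$, and let $\pi\colon\PP(\cG)\to B$ be the scheme of its rank one locally free quotients. The fibres of $\pi$ are projective spaces, whose dimension jumps where $\cG$ is not locally free. If $\cG$ has homological dimension at most one, the jumps are recorded by the sheaf $\cK:=\sExt^1(\cG,\cO_B)$. When both projectivizations are smooth of the expected dimension, we then have
\begin{equation}\label{eq:classical}
H^*(\PP(\cG))\cong \bigoplus_{i=0}^{r-1}H^{*-2i}(B)\oplus H^{*-2r}(\PP(\cK)).
\end{equation}
This formula has been lifted to Chow theory by Jiang \cite{Jiang:Chow} and to derived categories by Jiang--Leung \cite{JL}.

For locally free $\cG$, Iritani--Koto \cite{IK} lifted \eqref{eq:classical} to quantum $D$-modules. Later work on this circle of questions includes mirror theorems for non-split toric and flag bundles \cite{Koto,CFK} and Virasoro constraints for projective bundles \cite{OpenAI}; all of it concerns locally trivial fibrations. Decompositions are also known for blowups along smooth centres \cite{Iritani:blowup} and for simple variations of GIT quotients \cite{GYY}. For a general sheaf, however, $\pi$ is not flat and the jumping locus is singular. The purpose of this paper is to prove the quantum version of \eqref{eq:classical} in this generality, together with its extension to Grassmannians.

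\subsection{Decomposition for projectivizations}
We write $\QDM(Z)$ for the big quantum $D$-module of $Z$, built on the whole of $H^*(Z)$, and $Q$ for the Novikov variable of $B$. We count a curve of class $\beta$ in $\PP(\cG)$, $B$ or $\PP(\cK)$ with the weight
\[
q^{c_1(\cO(1))\cdot\beta}Q^{\pi_*\beta},\qquad q^{c_1(\cG)\cdot\beta/r}Q^\beta,\qquad q^{-c_1(\cO(1))\cdot\beta}Q^{\pi_*\beta}
\]
respectively. The subscript `loc' denotes the resulting module over $\C[z]\ls{q^{-1/r'}}\ps{Q}$, where $r'=r$ for odd $r$ and $r'=2r$ for even $r$.

\begin{theorem}[Theorem \ref{thm:main} with $d=1$]\label{thm:proj}
Let $\cG$ be any coherent sheaf of rank $r\ge2$ such that $\PP(\cG)$ is smooth and connected. Then $\PP(\cK)$ is smooth or empty. There are an invertible formal change of variables $(\varsigma_0,\dots,\varsigma_{r-1},\varsigma')\colon H^*(\PP(\cG))\to H^*(B)^{\oplus r}\oplus H^*(\PP(\cK))$ and an isomorphism
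\[
\QDM(\PP(\cG))_\loc\cong\bigoplus_{j=0}^{r-1}\varsigma_j^*\QDM(B)_\loc\oplus\varsigma'^*\QDM(\PP(\cK))_\loc
\]
preserving the quantum connections and the pairings. The same holds for $r=1$ if $\cG$ has homological dimension at most one.
\end{theorem}

For locally free $\cG$ we have $\cK=0$, and this is the theorem of Iritani--Koto. That case and Iritani's blowup theorem are inputs to our proof.

\begin{remark}
The additional hypothesis for $r=1$ is necessary. If $\cG$ is the ideal of a smooth subvariety of codimension at least three, then $\PP(\cG)$ is the blowup while $\cK=0$, so the two sides have different ranks.
\end{remark}

\subsection{Quantum Quot formula}
Let $\Gr(\cG,d)$ be the scheme of rank $d$ locally free quotients of $\cG$, where $d\ge1$. We make the following assumption.
\begin{itemize}
\item[(H)] The scheme $\Gr(\cG,d)$ is smooth and connected. If $d\ge r$, then moreover $\cG$ has homological dimension at most one and $\dim\Gr(\cG,d)=\dim B+d(r-d)$.
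\end{itemize}
For $d<r$ the last two properties are automatic (Lemma \ref{lem:hd}).

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:quot}
Under {\rm (H)}, there are an invertible formal change of variables $(\varsigma_I)_I$ and an isomorphism
\[
\QDM(\Gr(\cG,d))_\loc\cong\bigoplus_{I}\varsigma_I^*\QDM(\Gr(\cK,d-|I|))_\loc
\]
preserving the quantum connections and the pairings. Here $I$ ranges over the subsets of an $r$-element set with $|I|\le d$, and the schemes on the right are smooth or empty.
\end{theorem}

The corresponding semiorthogonal decomposition was conjectured by Jiang \cite{Jiang:derived} and proved by Toda \cite{Toda}.

\begin{corollary}[see \S\ref{subsec:examples}]\label{cor:ring}
Under {\rm (H)}, the differential of $(\varsigma_I)_I$ identifies the big quantum cohomology ring of $\Gr(\cG,d)$ with the product of those of the $\Gr(\cK,d-|I|)$. The former is generically semisimple exactly when all the latter are.
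\end{corollary}

In \S\ref{subsec:examples} we apply these results to the Cayley trick, to symmetric powers of curves and to nested Hilbert schemes.

\begin{remark}
In one respect our result is less explicit than \cite[Theorem 5.1]{IK}. We do not compute the initial value of the isomorphism, nor the initial values of the $\varsigma_I$ in positive cohomological degrees. In particular the constant $H^2$-component of $\varsigma_I$, which rescales the Novikov monomials by a complex character, is left undetermined. As in \cite{IK}, all statements are formal and concern genus zero.
\end{remark}

\subsection{Scissor relations and quantum $D$-modules}
In place of the Fourier analysis of \cite{IK}, we use the Grothendieck group $K_0(\Var/B)$. By a \emph{$B$-variety} we mean a smooth connected projective variety with a morphism $\pi$ to $B$. When $K_Z$ or $-K_Z$ is ample over $B$, we write $\QDM(Z/B)$ for the quantum $D$-module over $\C\ps{Q,\tau,z}$ in which $\beta$ has weight $Q^{\pi_*\beta}$. The \emph{vertical quantum cohomology} $A(Z)$ is $H^*(Z)$ with the product at $Q=\tau=0$. We deduce Theorem \ref{thm:quot} from the following criterion, in which $\LL$ is the class of the affine line.

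\begin{theorem}[proved in \S\ref{sec:origin}]\label{thm:criterion}
Let $X,Y_1,\dots,Y_m$ be $B$-varieties such that
\begin{itemize}
\item[(a)] $[X]\equiv[Y_1]+\dots+[Y_m]$ in $K_0(\Var/B)$ modulo $\LL-1$;
\item[(b)] $-K_X$ and all $K_{Y_i}$ are ample over $B$;
\item[(c)] each $Y_i\to B$ is semismall onto its image;
\item[(d)] $A(X)$ contains $m$ non-zero orthogonal idempotents.
\end{itemize}
Then there are even elements $\varsigma_i\in H^*(Y_i)\ps{Q,\tau}$, whose joint Jacobian at $Q=\tau=0$ is invertible, and an isomorphism $\QDM(X/B)\cong\bigoplus_i\varsigma_i^*\QDM(Y_i/B)$ preserving parity, connections and pairings.
\end{theorem}

The proof has two parts. We first expand a quantum $D$-module at the generic point of its parameter space, and show that its summands, up to a coarse equivalence, give an additive invariant on $K_0(\Var/B)$. The idea of combining spectral summands with the blowup theorem and weak factorization comes from the theory of atoms of Katzarkov--Kontsevich--Pantev--Yu \cite{KKPY}. This part gives an isomorphism only at a generic point and over an abstract extension field. The second part carries the isomorphism back to $\tau=0$ and down to $\C$. Condition (d) prevents summands from merging at $\tau=0$. Condition (c), through the hard Lefschetz theorem, prevents the change of variables from having a pole there.

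\subsection{Plan of the paper}
Section \ref{sec:prelim} fixes notation and recalls the two known decomposition theorems. The additive invariant is constructed in \S\ref{sec:generic}, and Theorem \ref{thm:criterion} is proved in \S\ref{sec:origin}. In \S\ref{sec:grass} we verify its hypotheses for Grassmannians of sheaves. Section \ref{sec:decomp} contains the precise main theorem, the end of its proof and examples.

\section{Preliminaries}\label{sec:prelim}
Cohomology has complex coefficients, and $H_2$ denotes integral homology modulo torsion. We write $k\ps{Q}$ for the ring of series $\sum_\gamma c_\gamma Q^\gamma$ over effective $\gamma\in H_2(B)$, with $c_\gamma\in k$. We fix an integral ample class $\omega$ on $B$ and omit $\pi^*$ from the notation. All fields contain $\C$, and all field embeddings are $\C$-linear.

\subsection{Quantum connection}
Let $Z$ be a $B$-variety. Take a homogeneous basis $\{\phi_i\}$ of $H^*(Z)$ with $\phi_0=1$, and write $\tau=\sum\tau^i\phi_i=\tau_\even+\tau_\odd$. The variable $\tau^i$ has the parity of $\phi_i$ and degree $2-\deg\phi_i$. Let $\tau\cdot\beta$ be the pairing of $\beta$ with the $H^2$-component of $\tau$. By the divisor, string and dimension axioms, the quantum product has the form
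\begin{equation}\label{eq:product}
\alpha\star_\tau\alpha'=\sum_{\beta\text{ effective}}m_\beta(\alpha,\alpha';\tau)\,e^{\tau\cdot\beta}\,\sQ^\beta,
\end{equation}
where $m_\beta$ is a polynomial in those $\tau^i$ with $\deg\phi_i\ne0,2$. It is homogeneous when $\deg\sQ^\beta=2c_1(Z)\cdot\beta$.

We shall replace $\sQ^\beta$ by a weight $q^{\eta\cdot\beta}Q^{\pi_*\beta}$ with $\eta\in H^2(Z,\Q)$. The quantum connection is then
\begin{align*}
\nabla_{\tau^i}&=\partial_{\tau^i}+z^{-1}\phi_i\star, &
\nabla_{\xi Q\partial_Q}&=\xi Q\partial_Q+z^{-1}\xi\star\quad(\xi\in H^2(B)),\\
\nabla_{q\partial_q}&=q\partial_q+z^{-1}\eta\star, &
\nabla_{z\partial_z}&=z\partial_z-z^{-1}\Eu\star+\mu.
\end{align*}
Here $(\xi Q\partial_Q)Q^\gamma=(\xi\cdot\gamma)Q^\gamma$ and
\[
\Eu=c_1(Z)+\sum_i\bigl(1-\tfrac12\deg\phi_i\bigr)\tau^i\phi_i,\qquad \mu(\phi_i)=\tfrac12(\deg\phi_i-\dim Z)\phi_i.
\]
The pairing $\int_Zf(-z)\cup g(z)$ is flat. The pull-back by a $z$-independent map $\varsigma$ is obtained by substituting $\tau=\varsigma$ and adding $z^{-1}(\partial\varsigma)\star$ to the covariant derivative along each derivation $\partial$. For a disconnected variety we take the direct sum over the components.

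Suppose that $K_Z$ or $-K_Z$ is ample over $B$. Then only finitely many effective classes have given $\pi_*\beta$ and $c_1(Z)\cdot\beta$, so $\QDM(Z/B)$ is well defined. It has no variable $q$. We use three consequences of the divisor axiom and homogeneity.
\begin{itemize}
\item[(P1)] For $\xi\in H^2(B)$ we have $\xi\star=\xi\cup$ at $Q=0$.
\item[(P2)] If $K_Z$ is ample over $B$, only finitely many $\beta$ with given $\pi_*\beta$ contribute to \eqref{eq:product}, because $K_Z\cdot\beta$ is bounded above on the contributing classes. Thus $\QDM(Z/B)$ can be pulled back by maps with arbitrary even constant term.
\item[(P3)] If $K_Z$ is ample over $B$, then at $Q=\tau_\odd=0$ multiplication by a class of degree $j$ sends $H^i(Z)$ into $H^{\ge i+j}(Z)$.
\end{itemize}

\subsection{Projective bundles and blowups}
Let $W$ be a smooth connected projective variety with Novikov variable $\sQ$. Let $l\ge2$, and let $\varphi\colon\widetilde W\to W$ and $\imath_j\colon Z_j\to W$ $(1\le j\le l)$ be given in one of two ways:
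\begin{itemize}
\item[(i)] $\widetilde W$ is the projectivization of a globally generated locally free sheaf of rank $l$, and all $Z_j$ equal $W$;
\item[(ii)] $\widetilde W$ is the blowup along a smooth connected $Z$ of codimension $l$, with $Z_1=W$ and $Z_2=\dots=Z_l=Z$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 5.1]{IK}, \cite[Theorem 5.18]{Iritani:blowup}; see also \cite{Iritani:notes}}]\label{thm:input}
There are a positive integer $s$ and classes $\eta_j\in H^2(Z_j,\Q)$ with the following property. Put $\K=\C\ls{q^{-1/s}}$, and use the weights $q^{c_1(\cO(1))\cdot\beta}\sQ^{\varphi_*\beta}$ on $\widetilde W$ and $q^{\eta_j\cdot\beta}\sQ^{\imath_{j*}\beta}$ on $Z_j$. Then there are even elements $\varsigma_j\in H^*(Z_j)\otimes\K\ps{\sQ,\tau}$ and an isomorphism
\[
\QDM(\widetilde W)\cong\bigoplus_{j=1}^l\varsigma_j^*\QDM(Z_j)
\]
over $\C[z]\ls{q^{-1/s}}\ps{\sQ,\tau}$ preserving parity, connections and pairings. At $\sQ=\tau=0$, the Jacobian of $(\varsigma_j)_j$ is invertible over $\K$ and the $H^2$-component of each $\varsigma_j$ is independent of $q$.
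\end{theorem}

\subsection{$F$-bundles and their blocks}
Let $k$ be an algebraically closed field, and let $t=(t^i)$ be finitely many even and odd variables. Adapting the terminology of \cite{HYZZ}, we call a free $\Z/2$-graded $k\ps{Q,t,z}$-module $\cE$ of finite rank an \emph{$F$-bundle over $k$} if it is equipped with a flat connection
\[
\nabla_{t^i},\ \nabla_{\xi Q\partial_Q},\ \nabla_{z\partial_z}\colon\cE\to z^{-1}\cE
\]
and a flat perfect $z$-sesquilinear pairing. We can extend the field $k$, and we can pull back along a parity-preserving substitution $t=\varsigma(Q,t')$ with $\varsigma(0,0)=0$.

The operators $z\nabla_{t^i}$ with $t^i$ even induce commuting endomorphisms of the fibre $\cE|_{Q=t=z=0}$. We call $\cE\neq0$ a \emph{block} if they have a single joint eigenvalue. The next lemma is standard; compare \cite{HYZZ}.

\begin{lemma}\label{lem:blocks}
The decomposition of the fibre into joint generalized eigenspaces lifts uniquely to an orthogonal decomposition of $\cE$ into blocks.
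\end{lemma}
\begin{proof}
Choose a constant even vector field $v$ separating the joint eigenvalues, and write $z\nabla_v=zv+A_0+zA_1+\cdots$. By Hensel's lemma we may assume that $A_0$ is block diagonal. Then $\ad A_0$ is invertible on off-diagonal matrices. Hence successive gauge transformations $1+z^nT_n$ make every $A_n$ block diagonal.

A linear map between two different summands which is a Laurent series in $z$ and commutes with $\nabla_v$ must vanish, since its lowest coefficient intertwines two blocks of $A_0$. This applies to the off-diagonal parts of the other covariant derivatives. The same argument applies to the off-diagonal parts of the pairing, and to those of the identity map between two such decompositions.
\end{proof}

Two blocks, possibly over different fields, are \emph{equivalent} if, after embedding the fields in a common algebraically closed field, each is isomorphic to a pull-back of the other. This relation is transitive, because two extensions of a field embed over that field into a common one. A substitution with surjective Jacobian has a section, so pulling back along it preserves the equivalence class.

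\section{Additivity at the generic point}\label{sec:generic}

\subsection{Generic $F$-bundles}
Let $Z$ be a $B$-variety, and let $\tau''$ denote the coordinates dual to the $\phi_i$ of even degree at least four. They have negative degrees. Introduce monomials $y^\beta$ of degree $2c_1(Z)\cdot\beta$. Consider the homogeneous series
\[
\sum_\beta f_\beta(\tau'')y^\beta,\qquad f_\beta\in\C[\tau''],
\]
in which $\beta$ runs over the effective classes with one fixed image in $H_2(B)$. Their $\C[\tau^0]$-span is a subring $R_Z$ of the domain $\C[\tau^0,\tau'']\ps{y}$.

In the quantum connection substitute $\tau=\tau_\even+t$, where $t$ is a new variable in $H^*(Z)$, and then replace $e^{\tau_\even\cdot\beta}\sQ^\beta$ by $y^\beta Q^{\pi_*\beta}$. By \eqref{eq:product}, the coefficient of each monomial in $Q,t$ lies in $R_Z$. A homomorphism $a\colon R_Z\to k$ therefore defines an $F$-bundle
\[
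\cM(Z,a)=H^*(Z)\otimes k\ps{Q,t,z}.
\]
We call it \emph{generic} if $a$ is injective. All generic $F$-bundles of $Z$ arise by field extension from the one over $\overline{\Frac R_Z}$. So we may define $\bb(Z)$ as the sum of the classes of the blocks of any of them, in the free abelian group on equivalence classes of blocks.

\subsection{Additivity}
\begin{lemma}\label{lem:additive}
In the situation of Theorem \ref{thm:input}, suppose that $W$ is a $B$-variety. Then $\bb(\widetilde W)=\sum_j\bb(Z_j)$.
\end{lemma}
\begin{proof}
Let $k$ be an algebraic closure of the fraction field of $P=\K\ps{\sQ,\tau_\even}$. Consider the homomorphism
\[
\Theta\colon\K\ps{\sQ,\tau,z}\to P\ps{Q,t,z},\qquad \sQ^\beta\mapsto\sQ^\beta Q^{\pi_*\beta},\quad\tau\mapsto\tau_\even+t.
\]
It intertwines $\partial_{\tau^i}$ with $\partial_{t^i}$, and $\xi\sQ\partial_{\sQ}$ with $\xi Q\partial_Q$ for $\xi\in H^2(B)$. Put $\sigma_j=\Theta(\varsigma_j)|_{Q=t=0}$. Define $a\colon R_{\widetilde W}\to P$ and $a_j\colon R_{Z_j}\to P$ by evaluating the coordinates at $\tau_\even$ and at $\sigma_j$ respectively, and by
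\[
a(y^\beta)=q^{c_1(\cO(1))\cdot\beta}\sQ^{\varphi_*\beta}e^{\tau_\even\cdot\beta},\qquad
a_j(y^\beta)=q^{\eta_j\cdot\beta}\sQ^{\imath_{j*}\beta}e^{\sigma_j\cdot\beta}.
\]

We check that these maps are well defined and injective. A class $\beta$ on $\widetilde W$ is determined by $\varphi_*\beta$ and $c_1(\widetilde W)\cdot\beta$. Hence the coefficient in $a(f)$ of a monomial in $\sQ,\tau^0,\tau''$ is a finite combination of exponentials $e^{\tau_\even\cdot\beta}$. These are linearly independent, which settles the case of $a$.

For $a_j$, let $\sigma_j^\circ$ be the value of $\sigma_j$ at $\sQ=\tau=0$. Its $H^2$-component is a complex class, so $e^{\sigma_j\cdot\beta}$ makes sense. Since the Jacobian is invertible, the components of the $s_j=\sigma_j-\sigma_j^\circ$ form a coordinate system of $P$ over $\K\ps{\sQ}$. Only finitely many effective $\beta$ have a given image $\imath_{j*}\beta$. The exponentials $e^{s_j\cdot\beta}$ are linearly independent over the polynomials in the components of $s_j$ outside $H^2$. So $a_j$ is also well defined and injective.

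Applying $\Theta$ to Theorem \ref{thm:input} and using Taylor's formula, we obtain
\[
\cM(\widetilde W,a)\cong\bigoplus_j(\Theta(\varsigma_j)-\sigma_j)^*\cM(Z_j,a_j).
\]
The joint substitution has invertible Jacobian. A joint eigenvalue of $\cM(Z_j,a_j)$ is a non-zero linear form, as it takes the value $1$ in the unit direction. Hence the pull-backs of all the blocks of all the $\cM(Z_j,a_j)$ have distinct joint eigenvalues. They are therefore the blocks of $\cM(\widetilde W,a)$, and each is equivalent to the block it comes from.
\end{proof}

\begin{proposition}\label{prop:measure}
The invariant $\bb$ extends to a group homomorphism on $K_0(\Var/B)$ which vanishes on multiples of $\LL-1$.
\end{proposition}
\begin{proof}
By Bittner's theorem \cite[\S5]{Bittner}, $K_0(\Var/B)$ is presented by the classes of $B$-varieties and the relations $[\widetilde W]-[N]=[W]-[Z]$. Here $\widetilde W$ is the blowup along a smooth connected $Z\subset W$, and $N$ is the exceptional divisor. The relation is trivial unless $Z$ has codimension $l\ge2$. In that case Lemma \ref{lem:additive} gives $\bb(\widetilde W)=\bb(W)+(l-1)\bb(Z)$ and $\bb(N)=l\,\bb(Z)$, so $\bb$ respects it. Finally, $(\LL-1)[W]=[W\times\PP^1]-2[W]$ is sent to zero.
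\end{proof}

\section{Specialization to the origin}\label{sec:origin}
In this section $X$ and $Y$ are $B$-varieties such that $-K_X$ and $K_Y$ are ample over $B$, and $Y\to B$ is semismall onto its image. By de Cataldo--Migliorini \cite[Theorem 2.3.1]{dCM}, semismallness implies that
\begin{equation}\label{eq:HL}
\omega^j\colon H^{\dim Y-j}(Y)\to H^{\dim Y+j}(Y)\quad\text{is bijective for all }j\ge0.
\end{equation}

\subsection{Statement}
We write $t$ for the bulk parameter of $X$, so that $\QDM(X/B)$ is an $F$-bundle over $\C$. Put $O=\C\ps{t_\even}$. An embedding $\epsilon$ of $O$ into an algebraically closed field $L$ defines the Taylor homomorphism
\[
\theta\colon O\to L\ps{t_\even},\qquad \theta(f)=\sum_\alpha\epsilon(\partial^\alpha f)\frac{t^\alpha}{\alpha!},
\]
which commutes with differentiation. By the \emph{coefficients} of a series we shall mean the coefficients of the monomials in $Q,t_\odd,z$. They are functions of $t_\even$. For an $F$-bundle $\cE$ over $\C$ with variables $t$, applying $\theta$ to the coefficients of the connection and the pairing gives an $F$-bundle $\theta^*\cE$ over $L$.

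\begin{proposition}\label{prop:specialize}
Let $\cE$ be a block of $\QDM(X/B)$. Suppose that $\theta^*\cE$ is isomorphic to a pull-back of a generic $F$-bundle of $Y$ over $L$. Then $\cE\cong\varsigma^*\QDM(Y/B)$ for some even $\varsigma\in H^*(Y)\otimes\C\ps{Q,t}$.
\end{proposition}

Let $\chi\colon H_2(Y)\to L^\times$ be a character, and let $\varsigma\in H^*(Y)\otimes L\ps{Q,t}$ be an even element whose $H^2$-component has no constant term. Denote by $\cN(\varsigma,\chi)$ the pull-back of $\QDM(Y/B)$ by $\varsigma$, with the contribution of $\beta$ multiplied by $\chi(\beta)$. By (P2), every pull-back of a generic $\cM(Y,a)$ has this form. Indeed, we absorb $a(\tau^0)$ and $a(\tau'')$ into $\varsigma$, and extend $\beta\mapsto a(y^\beta)$ to a character using the divisibility of $L^\times$. Thus the hypothesis gives an isomorphism
\[
\Phi\colon\theta^*\cE\cong\cN(\varsigma,\chi).
\]

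\subsection{Proof of Proposition \ref{prop:specialize}}
We show that the coefficients of $\Phi$ and $\varsigma$ lie in a small ring on which the Taylor expansion can be undone.

\smallskip\noindent\emph{Step 1: the ring $D$.}
Let $D=L\otimes_\C O$ be the uncompleted tensor product. We claim that the $L$-linear extension $\theta\colon D\to L\ps{t_\even}$ is injective. Otherwise there are $\C$-linearly independent $f_i\in O$ for which the system $\sum_ix_i\partial^\alpha f_i=0$ (all $\alpha$) has a non-zero solution in $L$, and hence in $\Frac O$. Take a solution in $\Frac O$ with as few non-zero entries as possible, one of them equal to $1$. Its derivatives are solutions with fewer non-zero entries, so they vanish. The solution is therefore constant, a contradiction.

We identify $D$ with $\theta(D)$. The Poincar\'e lemma for $O$, tensored with $L$, shows:
\begin{equation}\label{eq:integrate}
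\text{if all first derivatives of $g\in L\ps{t_\even}$ lie in $D$, then $g\in D$.}
\end{equation}

\smallskip\noindent\emph{Step 2: the locus $Q=t_\odd=0$.}
We denote restriction to this locus by a bar, and claim that $\bar\Phi^{\pm1}$ and $\bar\varsigma$ have coefficients in $D$. The argument is modelled on the construction of canonical coordinates from a monodromy filtration \cite{Deligne}.

Equip $H^*(X)$ and $H^*(Y)$ with the monodromy filtrations of the nilpotent operator $\omega\cup$, centred at zero and indexed decreasingly. By \eqref{eq:HL}, the $p$th step for $Y$ is $H^{\ge\dim Y+p}(Y)$. Any linear map commuting with $\omega\cup$ preserves these filtrations, and so does any power series of such maps.

By (P1), the operator $z\nabla_{\omega Q\partial_Q}$ restricts to $\omega\cup$ on both sides. Hence the projector onto $\bar\cE$ is filtered, so $\bar\cE$ is a filtered direct summand of $H^*(X)\otimes O\ps{z}$, and $\gr\bar\cE$ is free. For the same reason the connection in the $t_\even$-directions, $\bar\Phi$ and $\bar\Phi^{-1}$ are all filtered.

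Let $u$ be the $H^0$-component of $\bar\varsigma$, and let $\bstar$ be the product of $\cN(\varsigma,\chi)$ on our locus. There the connection is
\[
z\nabla=zd+du+C',\qquad C'=d(\bar\varsigma-u)\bstar,
\]
where $d$ is the differential in $t_\even$. The matrix $C'$ is independent of $z$, and it strictly raises the filtration by (P3). It follows that $z\nabla$ acts on $\gr\bar\cE/z\gr\bar\cE$ by a scalar one-form $\upsilon$ over $O$ with $\theta(\upsilon)=du$. Thus $\nabla-z^{-1}\upsilon$ is a flat connection on $\gr\bar\cE$ without a pole in $z$.

Choose a flat basis over $O\ps{z}$ of each graded piece, and lift these to a basis of $\bar\cE$. In this basis $z\nabla=zd+\upsilon+C$, where $C$ strictly raises the filtration. Regarding $C$ as a matrix with coefficients in $D$, we have
\[
z\,d\bar\Phi+C'\bar\Phi=\bar\Phi C.
\]
Both sides are now graded. Let a superscript $(j)$ denote the part raising the grading by $j$. The equation gives $d\bar\Phi^{(0)}=0$, so $\bar\Phi^{(0)}$ is an invertible matrix over $L\ps{z}$. For $j\ge1$ it gives
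\[
z\,d\bar\Phi^{(j)}+C'^{(j)}\bar\Phi^{(0)}=\sum_{i=1}^{j}\bar\Phi^{(j-i)}C^{(i)}-\sum_{i=1}^{j-1}C'^{(i)}\bar\Phi^{(j-i)}.
\]
By induction the right-hand side has coefficients in $D$. Setting $z=0$, we see that $C'^{(j)}$ does too. Then so does $d\bar\Phi^{(j)}$, and hence $\bar\Phi^{(j)}$ by \eqref{eq:integrate}. Since $\bar\Phi$ is the product of $\bar\Phi^{(0)}$ and a unipotent matrix, its inverse also has coefficients in $D$. Finally $d\bar\varsigma=du+C'(1)$, and \eqref{eq:integrate} completes the proof of the claim.

\smallskip\noindent\emph{Step 3: higher order terms.}
Let $D'\subset L\ps{t_\even}$ be the ring generated by $D$ and the $e^{\bar\varsigma\cdot\beta}$ with $\beta\in H_2(Y)$. We claim that $\Phi$ and $\varsigma$ have coefficients in $D'$. The recursion is of the kind used for reconstruction in \cite{HYZZ}.

Put $\delta=\omega Q\partial_Q+\sum_{t^i\text{ odd}}t^i\partial_{t^i}$. Let $\Phi_n$ and $\varsigma_n$ be the parts on which $\delta$ acts by the integer $n\ge0$, so that $\Phi_0=\bar\Phi$ and $\varsigma_0=\bar\varsigma$. In a basis of $\cE$ write $z\nabla_\delta=z\delta+M$, where $M$ has coefficients in $O$. Then
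\[
z\,\delta\Phi+\bigl((\omega+\delta\varsigma)\star_\varsigma\bigr)\Phi=\Phi M.
\]
Assume the claim in weights below $n\ge1$. By (P1), the weight $n$ part of $\omega\star_\varsigma$ does not involve $\varsigma_n$. Using (P2) and $\bar\Phi\bar M=\omega\bar\Phi$, we find that
\[
(nz+\ad\omega)(\Phi_n\bar\Phi^{-1})+n\,\varsigma_n\bstar
\]
has coefficients in $D'$. As $\omega\cup=\omega\bstar$ commutes with $\varsigma_n\bstar$, this expression equals
\[
(nz+\ad\omega)\bigl(\Phi_n\bar\Phi^{-1}+z^{-1}\varsigma_n\bstar\bigr).
\]
The operator $nz+\ad\omega$ is invertible over $\C[z^{\pm1}]$, because $\ad\omega$ is nilpotent. So the matrix in the last bracket has coefficients in $D'$. Its regular part gives the claim for $\Phi_n$. Its polar part, applied to $1$, gives the claim for $\varsigma_n$.

\smallskip\noindent\emph{Step 4: undoing the Taylor expansion.}
There is a second embedding $\iota\colon D\to L\ps{t_\even}$ commuting with derivatives, namely $l\otimes f\mapsto lf$. Take a basis $\beta_i$ of $H_2(Y)$, put $g_i=\bar\varsigma\cdot\beta_i\in D$, and consider the integrable diagonal system
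\[
dw_i=w_i\,dg_i
\]
over $\Frac D$. Recall that a Picard--Vessiot extension for an integrable linear system is a differential field extension which is generated by a fundamental solution and has no new constants. When the field of constants is algebraically closed of characteristic zero, any two such extensions are isomorphic over the base field \cite{Kolchin}, \cite[Appendix D]{vdPS}.

The constants of $\Frac L\ps{t_\even}$ are $L$. Hence $\Frac D'$ is a Picard--Vessiot extension for our system. Via $\iota$, so is the field generated by $\iota(D)$ and the series $\exp(\iota(g_i)-\iota(g_i)(0))$. Therefore $\iota$ extends to a homomorphism $D'\to L\ps{t_\even}$ commuting with derivatives, with
\[
\iota(e^{\bar\varsigma\cdot\beta})=\chi'(\beta)\exp\bigl(\iota(\bar\varsigma)\cdot\beta-\iota(\bar\varsigma)(0)\cdot\beta\bigr)
\]
for some character $\chi'\colon H_2(Y)\to L^\times$.

Coefficient by coefficient, the compatibility of $\Phi$ with the connections and pairings is a set of polynomial identities among elements of $D'$ and their derivatives. We may apply $\iota$ to them. This takes the matrices of $\theta^*\cE$ back to those of $\cE$. The $H^2$-component of $\bar\varsigma$ enters the identities only through its derivatives and the exponentials. We therefore obtain an isomorphism
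\[
\iota(\Phi)\colon\cE_L\cong\cN(\varsigma^\sharp,\chi\chi').
\]
Here $\cE_L$ is the ordinary field extension, and $\varsigma^\sharp$ is $\iota(\varsigma)$ with the constant term of its $H^2$-component removed. Invertibility holds because $\bar\Phi^{-1}$ has coefficients in $D$.

\smallskip\noindent\emph{Step 5: descent to $\C$.}
The values of $\chi\chi'$ and the scalars occurring in the series $\iota(\Phi)^{\pm1}$ and $\varsigma^\sharp$ generate a countably generated $\C$-subalgebra of $L$. Its quotient by a maximal ideal is a field of countable dimension over $\C$, and so equals $\C$. Specializing, we obtain $\cE\cong\cN(\varsigma^\flat,\chi^\flat)$ over $\C$. Write $\chi^\flat(\beta)=e^{\lambda\cdot\beta}$ with $\lambda\in H^2(Y)$. Then $\cN(\varsigma^\flat,\chi^\flat)=(\varsigma^\flat+\lambda)^*\QDM(Y/B)$. \qed

\subsection{Proof of Theorem \ref{thm:criterion}}\label{subsec:criterion}
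Take first $L=\overline{\Frac O}$. Evaluating the coordinates at $t_\even$ and sending $y^\beta$ to $e^{t_\even\cdot\beta}$ defines a map $R_X\to O$. Indeed, since $-K_X$ is ample over $B$, each monomial in $\tau^0,\tau''$ occurs in an element of $R_X$ with only finitely many $\beta$. The map is injective by the independence of exponentials. Hence $\theta^*\QDM(X/B)$ is a generic $F$-bundle of $X$.

By (P3), a generic $F$-bundle of $Y_i$ is a single block. By (a) and Proposition \ref{prop:measure}, $\theta^*\QDM(X/B)$ therefore has exactly $m$ blocks, equivalent to the generic $F$-bundles of $Y_1,\dots,Y_m$.

By (d), $\QDM(X/B)$ has at least $m$ blocks $\cE_i$. Choose a vector field $v$ separating them, as in Lemma \ref{lem:blocks}. The characteristic polynomials of $z\nabla_v$ on the modules $\bar\cE_i/z\bar\cE_i$ have pairwise resultants which are units in $O$. Thus different $\theta^*\cE_i$ share no joint eigenvalue. It follows that there are exactly $m$ blocks $\cE_i$, and that each $\theta^*\cE_i$ is a block. After renumbering and enlarging $L$, Proposition \ref{prop:specialize} gives $\cE_i\cong\varsigma_i^*\QDM(Y_i/B)$.

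At $Q=t=z=0$ the sum of these isomorphisms conjugates $\alpha\star$ to $\bigoplus_i(\partial_\alpha\varsigma_i)\star$, for all $\alpha\in H^*(X)$. Since $\alpha\star1=\alpha$, the Jacobian is injective. It is bijective because the ranks agree. \qed

\section{Grassmannians of coherent sheaves}\label{sec:grass}
We assume (H), and put $n=\dim B$, $X=\Gr(\cG,d)$ and $Y_c=\Gr(\cK,c)$; thus $Y_0=B$. Let $h$ and $h_c$ be the first Chern classes of the universal quotients on $X$ and $Y_c$. They are ample over $B$. We write $G(d,E)$ for the Grassmannian of $d$-dimensional subspaces of a vector space or bundle $E$, with tautological sequence $0\to S\to E\to U\to0$.

\subsection{Consequences of smoothness}
Sheaves with smooth projectivization were studied by Ballico--Wi\'sniewski \cite{BW} under the name of B\u{a}nic\u{a} sheaves. We need the following fact for all $d<r$.

\begin{lemma}\label{lem:hd}
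The sheaf $\cG$ has homological dimension at most one, and $\dim X=n+d(r-d)$.
\end{lemma}
\begin{proof}
We may assume that $d<r$. Being irreducible, $X$ is the closure of the Grassmann bundle over the locally free locus. This gives its dimension.

On a neighbourhood $V$ of a point $b$, write $\cG=\Cok\psi^\vee$ with $\psi\colon\cO^e\to\cO^f$ and $\psi(b)=0$. Put $G=G(d,\C^e)$. Over $V$, the scheme $X$ is the zero scheme in $V\times G$ of the section $\psi|_S$ of $(S^\vee)^{\oplus f}$. Its fibre over $b$ is $G$. As $X$ is smooth, the derivative $T_bB\otimes\cO_G\to(S^\vee)^{\oplus f}$ has constant rank $d(e-r)$. Let $\cI$ be its image, a subbundle.

Lines in general fibres specialize to a curve $\ell\subset G$ with $h\cdot\ell=1$, that is, to a line. Hence $r=c_1(X)\cdot\ell=e-\deg\cI|_\ell$. So $\cI$ is zero or has the same slope $1/d$ as $S^\vee$. The bundle $S^\vee$ is stable \cite{Umemura}, and therefore $\cI=S^\vee\otimes F'$ for a subspace $F'\subset\C^f$ of dimension $e-r$.

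Compose $\psi$ with a projection onto $F'$ to get $\psi'$, and put $\cG'=\Cok\psi'^\vee$. This sheaf surjects onto $\cG$. Along $G$, the scheme $\Gr(\cG',d)$ is smooth of the same dimension as its closed subscheme $X$. By properness the two coincide after shrinking $V$. Then $\cG'$ and $\cG$ have fibres of the same dimension at every point. In particular $\cG'$ has rank $r$, so $\psi'^\vee$ is injective.

Over the locus where $\cG'$ is not locally free, the fibres of $X$ have dimension at least $d(r+1-d)$. Since $X$ is irreducible, this locus has codimension greater than $d\ge1$. A sheaf of homological dimension at most one which is locally free in codimension one is torsion-free, by the Auslander--Buchsbaum formula. The kernel of $\cG'\to\cG$ is torsion, so it vanishes.
\end{proof}

Fix a resolution $0\to F^\vee\xrightarrow{\psi^\vee}E^\vee\to\cG\to0$ by vector bundles, so that $\cK=\Cok(\psi\colon E\to F)$. Then $X\subset G(d,E)$ is the zero scheme of the section $\psi|_S$ of $\Hom(S,F)$. This section is transverse by Lemma \ref{lem:hd}. Likewise $Y_c\subset G(c,F^\vee)$ is cut out by $\psi^\vee$. Put
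\[
B_j=\{b\in B:\dim\Cok\psi_b=j\},\qquad B_{\ge c}=\bigcup_{j\ge c}B_j.
\]
From now on $c$ satisfies $\max(0,d-r)\le c\le d$.

\begin{lemma}\label{lem:geometry}
Each non-empty $Y_c$ is smooth of pure dimension $n-c(r+c)$, and is semismall over its image $B_{\ge c}$. We have
\begin{equation}\label{eq:c1}
c_1(X)=rh+c_1(B)-d\,c_1(\cG),\qquad c_1(Y_c)=-rh_c+c_1(B)-c\,c_1(\cG),
\end{equation}
and $[X]\equiv\sum_c\binom{r}{d-c}[Y_c]$ in $K_0(\Var/B)$ modulo $\LL-1$.
\end{lemma}
\begin{proof}
Let $b\in B_j$ with $j\ge c$. Put $K=\Ker\psi_b$ and $C=\Cok\psi_b$, so that $\dim K=r+j\ge d$. The derivative of $\psi$ induces a map $\rho\colon T_bB\to\Hom(K,C)$. Let $\mathfrak a\subset\Hom(C,K)$ be the annihilator of its image under the trace pairing.

Transversality of the section defining $X$ at a point $S\subset K$ means that $T_bB\to\Hom(S,C)$ is onto. Equivalently, no non-zero element of $\mathfrak a$ has image in $S$. As this holds for every $S$, the space $\mathfrak a$ contains no non-zero element of rank at most $d$. In particular no non-zero element of $\mathfrak a$ factors through a $c$-dimensional quotient of $C$. This says that the section defining $Y_c$ is transverse over $b$. Smoothness and the dimension follow, and adjunction gives \eqref{eq:c1}.

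The maps $C\to K$ of rank at most $c$ form a closed cone of dimension $c(2j+r-c)$, which meets $\mathfrak a$ only at zero. So $\rho$ has rank at least $c(2j+r-c)$. At a smooth point of the reduced scheme $B_j$, the map $\rho$ vanishes on $T_bB_j$. Hence
\[
\dim B_j+2c(j-c)\le n-c(r+c).
\]
The fibres of $Y_c$ over $B_j$ have dimension $c(j-c)$, so this is semismallness.

Over $B_j$, both $X$ and $Y_c$ are Zariski locally trivial Grassmann bundles. Modulo $\LL-1$ we get $[X]\equiv\sum_j\binom{r+j}{d}[B_j]$ and $[Y_c]\equiv\sum_j\binom jc[B_j]$. Vandermonde's identity finishes the proof.
\end{proof}

\subsection{A local computation}
In this subsection $E$ and $F$ are vector spaces of dimensions $e=r+f$ and $f$, with $k:=e-d\ge0$. The torus $T=(\C^\times)^{e+f}$ acts on them with weights $a_1,\dots,a_e$ and $b_1,\dots,b_f$. Put $G=G(d,E)$ and $\cW=\Hom(S,F)$. On $\overline M_{0,3}(G,m)$, let $\cW'_m$ be the vector bundle with fibre $H^0(C,\cW|_C(-p_3))$, where $p_3$ is the third marked point. Define
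\[
\alpha\circ\alpha'=\sum_{m\ge0}q^m\ev_{3*}\bigl(\ev_1^*\alpha\cup\ev_2^*\alpha'\cup \eu(\cW'_m)\bigr)
\]
on $H_T^*(G)[q]$, where $\eu$ is the equivariant Euler class. This is the $\cW$-twisted small quantum product \cite{CG}. It is commutative, associative and unital. Here we use complex degrees, so $q$ has degree $r$.

We recall how this product restricts to zero loci. Let $V$ be a smooth affine variety, and let $Z\subset V\times G$ be the zero locus of a transverse section of $\cW$. By \cite{KKP}, the virtual class of stable maps to $Z$ is the localized Euler class of the bundle $H^0(C,\cW|_C)$. This bundle is an extension of $\ev_3^*\cW$ by $\cW'_m$, and $\ev_3$ is smooth. So the virtual class pushes forward to $\eu(\cW'_m)\cap[\ev_3^{-1}Z]$. By base change, pull-back to $Z$ takes the non-equivariant $\circ$ to the quantum product of $Z$. Equivariantly, the same argument applies to a transverse section of a direct summand of $\cW$. In that case $\circ$ restricts to the product twisted by the complementary summand.

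For a bundle $N$ of rank $\nu$ put $\eu_x(N)=\sum_ic_i(N)x^{\nu-i}$.

\begin{lemma}\label{lem:local}
With respect to $\circ$, the polynomial $\eu_x(U)$ divides $\eu_x(E)+(-1)^dq\,\eu_x(F)$.
\end{lemma}
\begin{proof}
We use induction on $f$. There is nothing to prove if $k=0$.

Suppose that $f=0$. By degree, the only quantum correction to $\eu_x(S)\circ\eu_x(U)$ is a complex multiple of $q$. It equals $(-1)^dq$ by the usual presentation of the quantum cohomology of $G$ \cite{ST}.

Suppose that $k=1$. Then $G=\PP^{e-1}$ with hyperplane class $u=c_1(U)$. The tautological sequence gives $\cW'_m=H^1(C,U^\vee(-p_3))\otimes F$. For $m\ge1$ this is an extension of $H^1(C,U^\vee)\otimes F$ by $\ev_3^*(U^\vee\otimes F)$. So the coefficient of $q^m$ in $u\circ u^j$ is $\eu_{-u}(F)$ times a class of degree $j+1-rm-f$. For $j\le e-1$ this class vanishes unless $j=e-1$ and $m=1$. In that case it is $1$, the number of lines through two points. Thus $u^{\circ j}=u^j$ for $j<e$, and $u^{\circ e}=u^e+q\,\eu_{-u}(F)$. It follows that $x=-u$ is a root of $\eu_x(E)+(-1)^{e-1}q\,\eu_x(F)$ with respect to $\circ$, as required.

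Now let $f\ge1$ and $k\ge2$, and let $\varrho\in H^*_T(G)[q,x]$ be the remainder of the division. It is homogeneous of degree $e$ and divisible by $q$. Restrict to the subtorus $a_i=b_j$. The $i$th coordinate of $E$ is then an equivariant section of the $j$th summand of $\cW$. Its zero locus is $G(d,E')$, where $E'$ is the coordinate hyperplane. There each of $\eu_x(U)$, $\eu_x(E)$, $\eu_x(F)$ becomes $x+a_i$ times its counterpart for the dimensions $(e-1,f-1)$. By induction, $\varrho$ restricts to zero.

Each fixed point of $G$ lies in $G(d,E')$ for $k$ values of $i$. The value of $\varrho$ at that point is therefore divisible by $q$ and by $kf$ distinct linear forms $a_i-b_j$. Since $r+kf>e$, this value is zero. Restriction to the fixed points is injective, so $\varrho=0$.
\end{proof}

Put $\Lambda=\{\zeta\in\C:\zeta^r=(-1)^{d-1}\}$. For $I\subset\Lambda$, put $p_I(s)=\prod_{\zeta\in\Lambda\setminus I}(1-\zeta s)$. We write $c_s(U)=\sum_ic_i(U)s^i$.

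\begin{corollary}\label{cor:local}
Set $q=1$ and all equivariant parameters to zero. The algebra $(H^*(G),\circ)$ has a homomorphism to $\C$ sending $c_s(U)$ to $p_I(s)$ if and only if $0\le d-|I|\le f$.
\end{corollary}
\begin{proof}
Divide $x^e+(-1)^dqx^f$ by $x^k+c_1x^{k-1}+\dots+c_k$, and let $J\subset\C[q,c_1,\dots,c_k]$ be the ideal generated by the coefficients of the remainder. Lemma \ref{lem:local} gives a graded homomorphism $\C[q,c_1,\dots,c_k]/J\to(H^*(G)[q],\circ)$. Modulo $q$ it is the standard presentation of $H^*(G)$. The target is free over $\C[q]$, so the map is an isomorphism by the graded Nakayama lemma.

At $q=1$, homomorphisms to $\C$ therefore correspond to monic divisors of degree $k$ of $x^f\prod_{\zeta\in\Lambda}(x-\zeta)$. These are the polynomials $x^{f-d+|I|}\prod_{\zeta\notin I}(x-\zeta)$ with $0\le d-|I|\le f$.
\end{proof}

\subsection{Vertical quantum cohomology}
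We return to $X\subset G(d,E)$ over $B$. The map $Y_c\to B_{\ge c}$ is proper with connected fibres, so it induces a bijection on connected components.

\begin{proposition}\label{prop:idempotents}
The algebra $A(X)$ contains non-zero orthogonal idempotents $\varepsilon_{I,a}$, indexed by the subsets $I\subset\Lambda$ with $c=d-|I|\ge0$ and the connected components $a$ of $Y_c$. On $\varepsilon_{I,a}A(X)$ the operator $\omega^{\dim Y_c+1}$ vanishes, and $c_1(X)\star$ has the single eigenvalue $-r\sum_{\zeta\in\Lambda\setminus I}\zeta$.
\end{proposition}
\begin{proof}
The product of $A(X)$ is a sum of operations $\ev_{3*}(\ev_1^*\alpha\cup\ev_2^*\alpha'\cap[\overline M]^{\rm vir})$, where $\overline M$ parametrizes curves contracted by $\pi$. All three evaluation maps lie over one map $\overline M\to B$. For an analytically open $V\subset B$, the same formula therefore defines a product on $H^*(\pi^{-1}V)$, compatible with restriction. The corresponding property of the cup product on $\overline M$ also gives:
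\begin{equation}\label{eq:support}
\text{if $\alpha$ vanishes over $V$ and $\alpha'$ over $V'$, then $\alpha\star\alpha'$ vanishes over $V\cup V'$.}
\end{equation}

Passing to the limit over neighbourhoods of $b$, we get a product on $A_b=H^*(\pi^{-1}(b))$ and a homomorphism $A(X)\to A_b$. If $b\in B_f$, then near $b$ the map $\psi$ is the sum of an isomorphism and a map $\cO^{r+f}\to\cO^f$ vanishing at $b$. So $X$ is locally the zero locus of a transverse section of $\cW$ on $V\times G$, where $G=\pi^{-1}(b)$. When this fibre is non-empty, it follows that $A_b$ is the algebra of Corollary \ref{cor:local}. The bundle $U$ on $X$ restricts to the bundle $U$ on $G$, up to a trivial summand.

Let $\varepsilon_I$ be the sum of those primitive idempotents of $A(X)$ whose associated homomorphism to $\C$ sends $c_s(U)$ to $p_I(s)$. The $\varepsilon_I$ are orthogonal, as the $p_I$ are distinct. By Corollary \ref{cor:local}, the image of $\varepsilon_I$ in $A_b$ is non-zero exactly when $b\in B_{\ge c}$. We have $h=c_1(U)-c_1(E)$, and divisor classes from $B$ act nilpotently. So \eqref{eq:c1} gives the stated eigenvalue on $\varepsilon_IA(X)$.

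Choose disjoint open neighbourhoods $N_a$ of the components of $B_{\ge c}$. Since $\dim B_{\ge c}\le\dim Y_c$, we may assume that $\omega^{\dim Y_c+1}$ vanishes on each of them. Cover the compact set $B\setminus\bigcup N_a$ by finitely many open subsets of $B\setminus B_{\ge c}$ over which $\varepsilon_I$ vanishes. By \eqref{eq:support} and idempotence, $\varepsilon_I$ vanishes over their union.

The complement of this union is a disjoint union of compact sets $\Gamma_a\subset N_a$. Using cohomology with supports, we can write $\varepsilon_I=\sum_a\alpha_a$, where $\alpha_a$ is even and vanishes over $B\setminus\Gamma_a$. By \eqref{eq:support}, $\alpha_a\star\alpha_{a'}=0$ for $a\ne a'$. Multiplying $\varepsilon_I\star\varepsilon_I=\varepsilon_I$ by $\alpha_a$ gives $\alpha_a^{\star3}=\alpha_a^{\star2}$. Hence the classes $\varepsilon_{I,a}=\alpha_a^{\star2}$ are orthogonal idempotents with sum $\varepsilon_I$.

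For $b$ in the component $a$, the class $\varepsilon_{I,a}$ has the same image in $A_b$ as $\varepsilon_I$, so it is non-zero. It vanishes over $B\setminus\Gamma_a$, while $\omega^{\dim Y_c+1}$ vanishes on $N_a$. Their product is therefore zero.
\end{proof}

\section{Decomposition of the quantum $D$-module of $\Gr(\cG,d)$}\label{sec:decomp}

\subsection{Statement}
We keep the notation of \S\ref{sec:grass}. Define $\QDM(X)_\loc$ and $\QDM(Y_c)_\loc$ over $\C[z]\ls{q^{-1/r'}}\ps{Q}$ using the weights
\[
q^{h\cdot\beta}Q^{\pi_*\beta}\ \text{ on }X,\qquad q^{\eta_c\cdot\beta}Q^{\pi_*\beta}\ \text{ on }Y_c,\qquad \eta_c=-h_c+\frac{d-c}{r}c_1(\cG).
\]
Put $\kappa=c_1(B)-d\,c_1(\cG)$. By \eqref{eq:c1} we have
\begin{equation}\label{eq:degrees}
c_1(X)=rh+\kappa,\qquad c_1(Y_c)=r\eta_c+\kappa.
\end{equation}
So all these modules are graded, with $\deg q=2r$, $\deg Q^\gamma=2\kappa\cdot\gamma$ and $\deg z=2$. Let $\tau$ be the bulk parameter of $X$. For $I\subset\Lambda$ with $|I|\le d$, write $Y_I=Y_{d-|I|}$.

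\begin{theorem}\label{thm:main}
Assume {\rm (H)}. There are even elements $\varsigma_I\in H^*(Y_I)\otimes\C[q^{\pm1/r}]\ps{Q,\tau}$ and a parity-preserving isomorphism of $\C[z]\ls{q^{-1/r'}}\ps{Q,\tau}$-modules
\[
\Phi=\bigoplus_I\Phi_I\colon\QDM(X)_\loc\longrightarrow\bigoplus_{I\subset\Lambda,\ |I|\le d}\varsigma_I^*\QDM(Y_I)_\loc
\]
with the following properties:
\begin{itemize}
\item[(1)] $\Phi$ commutes with the connections in all the variables $\tau,q,Q,z$;
\item[(2)] $\Phi$ preserves the pairings;
\item[(3)] $\varsigma_I$ and $\Phi_I$ are homogeneous, of degrees $2$ and $\dim Y_I-\dim X$ respectively;
\item[(4)] the Jacobian of $(\varsigma_I)_I$ at $Q=\tau=0$ is invertible over $\C[q^{\pm1/r}]$;
\item[(5)] if $Y_I$ is connected or $I=\emptyset$, the $H^0$-component of $\varsigma_I|_{Q=\tau=0}$ equals $-rq^{1/r}\sum_{\zeta\in\Lambda\setminus I}\zeta$.
\end{itemize}
\end{theorem}

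For $d=1$ and $r\ge2$, part (5) places the copies of $B$ at the eigenvalues $r\zeta q^{1/r}$ $(\zeta^r=1)$ of $c_1(X)\star$, as in \cite{IK}. The new summand $\PP(\cK)$ sits at the eigenvalue zero.

\subsection{End of the proof}
Consider the list of all connected components of all the $Y_I$. By Lemma \ref{lem:geometry}, $X$ and this list satisfy conditions (a), (b) and (c) of Theorem \ref{thm:criterion}. Condition (d) is Proposition \ref{prop:idempotents}. We obtain $\varsigma_I$ and $\Phi$ at $q=1$, over $\C\ps{Q,\tau,z}$.

We next fix the labelling. By \S\ref{subsec:criterion}, the number of blocks equals the length of the list. So the blocks correspond to the idempotents $\varepsilon_{I,a}$. Suppose that the block of $\varepsilon_{I,a}$, with $c=d-|I|$, is matched with a component of $Y_{c'}$. By \eqref{eq:HL}, $\omega^{\dim Y_{c'}}$ is non-zero on it. Proposition \ref{prop:idempotents} then gives $\dim Y_{c'}\le\dim Y_c$, that is, $c'\ge c$. The numbers $c$ and $c'$ have the same sum over all blocks, so $c'=c$ throughout.

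If $Y_c$ is connected, we may thus label its copies by the corresponding idempotents. If $c=d$, only the subset $I=\emptyset$ occurs. By (P3), the $H^0$-component of $\varsigma_I$ at the origin is the eigenvalue of $\Eu\star$ on the block. This gives (5) at $q=1$.

It remains to restore $q$. Multiply each monomial term of $\varsigma_I$ and $\Phi_I$ by the unique power of $q$ that makes (3) hold. Beforehand all these terms have even degree, by parity. Moreover
\[
\dim Y_c-\dim X\equiv(c+d)(r+1)\pmod 2.
\]
So only powers of $q^{1/r}$ occur in $\varsigma_I$, and only powers of $q^{1/r'}$ in $\Phi_I$. In the coefficient of a fixed monomial in $Q,\tau$, the power $z^j$ is accompanied by $q^{-j/r}$ times one of finitely many powers of $q$. Hence $\Phi$ is defined over $\C[z]\ls{q^{-1/r'}}\ps{Q,\tau}$. The inverses of $\Phi$ and of the Jacobian are homogenized in the same way.

A homogeneous identity holds as soon as it holds at $q=1$. This proves (2)--(5), and also (1) in the variables $\tau,Q,z$. For the variable $q$, consider the derivation
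\[
v=rq\partial_q+\kappa Q\partial_Q+\sum_i\bigl(1-\tfrac12\deg\phi_i\bigr)\tau^i\partial_{\tau^i}.
\]
By \eqref{eq:degrees} and the homogeneity of $\varsigma_I$, we have $\nabla_v=v+z^{-1}\Eu\star$ on both sides. Thus $\nabla_v+\nabla_{z\partial_z}$ acts on an element of degree $j$ by $(j-\dim X)/2$ on the source, and by $(j-\dim Y_I)/2$ on the $I$th summand of the target. By (3), $\Phi$ commutes with this operator. It therefore commutes with $\nabla_{q\partial_q}$. \qed

\subsection{Semisimplicity and examples}\label{subsec:examples}
At $z=0$, part (1) says that $\Phi$ conjugates $\alpha\star_\tau$ to $\bigoplus_I(\partial_\alpha\varsigma_I)\star_{\varsigma_I}$. Together with (4), this gives the ring isomorphism of Corollary \ref{cor:ring}. For the second assertion, push the relation in Lemma \ref{lem:geometry} forward to a point, and apply Proposition \ref{prop:measure} with a point as the base. Over a point, the quantum cohomology of $Z$ is generically semisimple exactly when every block in $\bb(Z)$ has rank one. This proves Corollary \ref{cor:ring}.

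The geometric identifications in the following examples are classical; see \cite{JL,Toda}.

\begin{example}[Cayley trick]
Let $N$ be a vector bundle of rank $r+1$ on $B$, and let $Z$ be the zero locus of a transverse section. For $\cG=N/\cO_B$, the scheme $\PP(\cG)$ is the hypersurface in $\PP(N)$ defined by the section, and $\PP(\cK)=Z$. Its quantum $D$-module is therefore the sum of $r$ copies of $\QDM(B)$ and one copy of $\QDM(Z)$. The bundle $N$ need not be convex, and the last summand includes the non-ambient cohomology of $Z$.
\end{example}

\begin{example}[Symmetric powers]
Let $C$ be any smooth projective curve of genus $g$, and let $g\le m\le 2g-2$. The Abel--Jacobi map $\operatorname{Sym}^mC\to\operatorname{Pic}^mC$ is the projectivization of a sheaf of rank $m-g+1$ and homological dimension at most one. By Serre duality, $\PP(\cK)=\operatorname{Sym}^{2g-2-m}C$. Hence $\QDM(\operatorname{Sym}^mC)$ decomposes into $\QDM(\operatorname{Sym}^{2g-2-m}C)$ and $m-g+1$ copies of $\QDM(\operatorname{Pic}^mC)$, whose product is the cup product.
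\end{example}

\begin{example}[Nested Hilbert schemes]
Let $\Sigma$ be a smooth connected projective surface, and let $\cG$ be the ideal of the universal subscheme in $\Sigma^{[m]}\times\Sigma$, where $m\ge1$. It has rank one and homological dimension one. We have $\PP(\cG)=\Sigma^{[m,m+1]}$ and $\PP(\cK)=\Sigma^{[m-1,m]}$. Hence $\QDM(\Sigma^{[m,m+1]})$ decomposes into $\QDM(\Sigma^{[m]}\times\Sigma)$ and $\QDM(\Sigma^{[m-1,m]})$. Here $\pi$ is a blowup whose centre is singular for $m\ge3$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BW} E.~Ballico and J.~Wi\'sniewski, \emph{On B\u{a}nic\u{a} sheaves and Fano manifolds}, Compositio Math. \textbf{102} (1996).

\bibitem{Bittner} F.~Bittner, \emph{The universal Euler characteristic for varieties of characteristic zero}, Compos. Math. \textbf{140} (2004).

\bibitem{dCM} M.~de Cataldo and L.~Migliorini, \emph{The hard Lefschetz theorem and the topology of semismall maps}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{35} (2002).

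\bibitem{CFK} I.~Ciocan-Fontanine and Y.~Koto, \emph{A mirror theorem for partial flag bundles}, arXiv:2602.09602.

\bibitem{CG} T.~Coates and A.~Givental, \emph{Quantum Riemann--Roch, Lefschetz and Serre}, Ann. of Math. (2) \textbf{165} (2007).

\bibitem{Deligne} P.~Deligne, \emph{Local behavior of Hodge structures at infinity}, in: Mirror Symmetry II, Amer. Math. Soc., 1997.

\bibitem{GYY} Z.~Gu, S.~Yu and T.~Y.~Yu, \emph{Quantum cohomology of variations of GIT quotients and flips}, arXiv:2508.15770.

\bibitem{HYZZ} T.~Hinault, T.~Y.~Yu, C.~Zhang and S.~Zhang, \emph{Decomposition and framing of F-bundles and applications to quantum cohomology}, arXiv:2411.02266.

\bibitem{Iritani:blowup} H.~Iritani, \emph{Quantum cohomology of blowups}, arXiv:2307.13555.

\bibitem{Iritani:notes} H.~Iritani, \emph{Notes on the decomposition theorem for blowups}, arXiv:2604.10028.

\bibitem{IK} H.~Iritani and Y.~Koto, \emph{Quantum cohomology of projective bundles}, to appear in Geom. Topol., arXiv:2307.03696.

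\bibitem{Jiang:Chow} Q.~Jiang, \emph{On the Chow theory of Quot schemes of locally free quotients}, arXiv:2010.10734.

\bibitem{Jiang:derived} Q.~Jiang, \emph{Derived categories of Quot schemes of locally free quotients}, arXiv:2107.09193.

\bibitem{JL} Q.~Jiang and N.~C.~Leung, \emph{Derived category of projectivizations and flops}, Adv. Math. \textbf{396} (2022).

\bibitem{KKPY} L.~Katzarkov, M.~Kontsevich, T.~Pantev and T.~Y.~Yu, \emph{Birational invariants from Hodge structures and quantum multiplication}, arXiv:2508.05105.

\bibitem{KKP} B.~Kim, A.~Kresch and T.~Pantev, \emph{Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee}, J. Pure Appl. Algebra \textbf{179} (2003).

\bibitem{Kolchin} E.~R.~Kolchin, \emph{Picard--Vessiot theory of partial differential fields}, Proc. Amer. Math. Soc. \textbf{3} (1952).

\bibitem{Koto} Y.~Koto, \emph{A mirror theorem for non-split toric bundles}, arXiv:2310.09888.

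\bibitem{OpenAI} OpenAI, \emph{Virasoro constraints under projectivization}, preprint, 2026, github.com/openai/math.

\bibitem{vdPS} M.~van der Put and M.~F.~Singer, \emph{Galois theory of linear differential equations}, Grundlehren Math. Wiss. 328, Springer, 2003.

\bibitem{ST} B.~Siebert and G.~Tian, \emph{On quantum cohomology rings of Fano manifolds and a formula of Vafa and Intriligator}, Asian J. Math. \textbf{1} (1997).

\bibitem{Toda} Y.~Toda, \emph{Derived categories of Quot schemes of locally free quotients via categorified Hall products}, arXiv:2110.02469.

\bibitem{Umemura} H.~Umemura, \emph{On a theorem of Ramanan}, Nagoya Math. J. \textbf{69} (1978).

\end{thebibliography}
\end{document}
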